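\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Simple comodules of universal quantum groups]{Simple comodules of universal quantum groups by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T05, 16T15, 20G42}
\keywords{free Hopf algebra, cosovereign Hopf algebra, simple comodule, Grothendieck ring, continuant}

\begin{abstract}
Chirv\u asitu proved that the simple comodules of the free Hopf algebra on a matrix coalgebra, and of several related Hopf algebras, are indexed by a free monoid, so that their Grothendieck rings are free. We give a short proof by linear algebra. It treats all cases together, works over any field, constructs the simple comodules, and needs no basis of the Hopf algebra. We also show that his finer formula for the simple classes is false as stated, and prove a corrected version.
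\end{abstract}

\maketitle

\section*{Introduction}

B\u anic\u a \cite{Ba} found that the irreducible representations of the free unitary quantum groups are indexed by words in two letters. Bichon \cite{Bi2} extended this to cosemisimple universal cosovereign Hopf algebras in characteristic zero. Chirv\u asitu \cite{Ch} then showed that indexing by words survives without semisimplicity. He considered three Hopf algebras generated by an $n\times n$ matrix coalgebra, $n\ge 2$:

(1) Takeuchi's free Hopf algebra $H(n)$ (\cite{Ta});

(2) its analogue $H_\infty(n)$ with bijective antipode (\cite{Sc});

(3) the Hopf algebra $H_d(F)$, in which the $2d$-th power of the antipode is prescribed on the generators by an invertible matrix $F$. The universal cosovereign Hopf algebras of \cite{Bi1} are the case $d=1$.

Our purpose is to give a simpler proof of his classification theorem, \cite[Theorem 1.1]{Ch}. The original proof first constructs monomial bases with the diamond lemma \cite{Be}. For $H_d(F)$ this involves triangularizing $F$ and resolving ambiguities by a Zariski density argument. It then reduces to special words and special Hopf algebras, in one case through a Hopf--Galois equivalence, and ends by counting weights in a free group.

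None of these steps is needed here. A functional on the Hopf algebra is a family of matrices commuting with evaluations and coevaluations, and we show that such a family can always be extended from short words to longer ones. This produces enough rank one operators to classify the simple comodules directly.

There is a second, finer theorem in \cite{Ch}, which gives a formula for the classes of the simple comodules. That formula is false, as a word of length four shows (Remark \ref{re:false}). We prove a corrected theorem in its place. For $H_1(F)$ it is the statement that \cite{Ch} intended, and for the other Hopf algebras the answer is different.

Several ideas come from earlier work. The closest is that of Raedschelders and Van den Bergh \cite{RV1} on Manin's Hopf algebras. They obtain simple comodules as images of maps from a joint kernel to a joint cokernel. They also prove an extension theorem for natural endomorphisms, using Koszul duality and distributive lattices. Proposition \ref{pr:extend} is the analogue for our Hopf algebras, and our contribution is its direct proof from a cancellation lemma. Their factorization of the simple representations of non-commutative $GL_2$ (\cite{RV2}) is the model for Theorem \ref{th:formula}(a) and Lemma \ref{le:transfer}.

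Other proofs of the indexing by words exist in special cases. Bichon and Riche \cite{BR} treat $H_1(F)$ by tensor equivalences and a Borel--Weil construction. Flake, Gruber and Heidersdorf \cite{FGH} use monoidal Ringel duality to construct a highest weight category, which they identify with the comodules of $H_\infty(2)$. Its standard and costandard objects are our $Z_x$ and $Q_x$, and they describe the simple objects attached to what we call runs. The exact sequences of Section \ref{se:4} are instances of the categorified continuant recursion of \cite{DKS,CE}. Our proofs use no result from these papers.

Section \ref{se:1} fixes notation and states the results. Section \ref{se:2} proves the extension property, and Section \ref{se:3} deduces the classification. The corrected formula is proved in Section \ref{se:4}.

\section{Preliminaries}\label{se:1}

The field $k$ is arbitrary and $n\ge2$. We write $\tilde H$ for any of $H(n)$, $H_\infty(n)$, $H_d(F)$, and put $R=\mb N$, $\mb Z$, $\mb Z/2d$ respectively. As an algebra, $\tilde H$ is generated by the entries of $n\times n$ matrices $X^r$, $r\in R$, with the relations
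\begin{equation}\label{eq:rel}
X^rF_r(X^{r+1})^t=F_r,\qquad (X^{r+1})^tF_r^{-1}X^r=F_r^{-1}.
\end{equation}
Here $F_r$ is the identity matrix, except that $F_{2d-1}=F$ in the case of $H_d(F)$. The comultiplication is $\Delta(X^r_{ij})=\sum_lX^r_{il}\ot X^r_{lj}$.

Comodules are right comodules and, apart from $\tilde H$ itself, finite-dimensional. Their Grothendieck ring $K(\tilde H)$ has as a $\mb Z$-basis the set $\mathcal S(\tilde H)$ of classes of simple comodules.

Let $V_r$ be the comodule with basis $\xi^r_1,\dots,\xi^r_n$ and coaction $\xi^r_j\mapsto\sum_i\xi^r_i\ot X^r_{ij}$. Let $A_R$ be the monoid of words in the alphabet $R$. For a word $x=r_1\dots r_m$, of length $|x|=m$, put
\[
V_x=V_{r_1}\ot\dots\ot V_{r_m},\qquad f_x=[V_x]\in K(\tilde H).
\]
The empty word gives the trivial comodule $k$. Expand $f_x$ in the basis $\mathcal S(\tilde H)$, and discard each simple class that occurs in some $f_y$ with $|y|<|x|$. Let $u_x$ be what remains, with its multiplicities.

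\begin{theorem}[{\cite[Theorem 1.1]{Ch}}]\label{th:free}
Each $u_x$ is the class of a simple comodule, and $x\mapsto u_x$ is a bijection from $A_R$ onto $\mathcal S(\tilde H)$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{Ch}}]\label{co:free}
The map $x\mapsto f_x$ extends to a ring isomorphism $\mb Z[A_R]\to K(\tilde H)$.
\end{corollary}

Call a position $i$ of $x=r_1\dots r_m$ an \emph{ascent} if $r_{i+1}=r_i+1$, and a \emph{descent} if $r_i=r_{i+1}+1$. The two notions coincide when $R=\mb Z/2$, and exclude each other otherwise. In either case $x_i$ denotes $x$ with $r_i$ and $r_{i+1}$ deleted.

\begin{remark}\label{re:false}
Put $u'_x=f_x-\bigvee_if_{x_i}$, where $i$ runs over ascents and descents and $\bigvee$ is the coefficientwise maximum in the basis $\mathcal S(\tilde H)$. Theorem 1.4 of \cite{Ch} asserts that $u_x=u'_x$ for all $x$ when $R\ne\mb Z/2$, and that for $H_1(F)$ this property is equivalent to cosemisimplicity.

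Take $x=0101$. Then $x_1=x_2=x_3=01$, so
\[
u'_x=f_{01}^2-f_{01}=q^2+q,\qquad q=f_{01}-1.
\]
Now $q$ is the class of a non-zero comodule, the quotient of $V_{01}$ by the invariant line spanned by $\sum_i\xi^0_i\ot\xi^1_i$. Hence $u'_x$ is not simple for any $\tilde H$, including the cosemisimple ones studied in \cite{Ba}.
\end{remark}

The natural repair is to replace the maximum by inclusion--exclusion. Define
\[
p_x=\sum_J(-1)^{|J|}f_{x_J}.
\]
Here $J$ runs over the sets of disjoint pairs $\{i,i+1\}$ with $i$ an ascent or a descent, and $x_J$ is $x$ with these pairs deleted. For letters $r,s$, sort the terms of $p_{yrsz}$ according to whether the displayed pair $rs$ is deleted. This gives
\begin{equation}\label{eq:p}
p_{yr}\,p_{sz}=\begin{cases}p_{yrsz}+p_yp_z&\text{if }s=r\pm1,\\ p_{yrsz}&\text{otherwise.}\end{cases}
\end{equation}
The $p_x$ are the elements actually used in the computations of \cite[Section 4]{Ch}; see Remark \ref{re:conf}. They give the right statement for $H_1(F)$. In the other cases the word must first be cut into pieces.

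A \emph{run} is a non-empty word whose positions $1,\dots,|x|-1$ are all ascents (an \emph{increasing} run) or all descents (a \emph{decreasing} run).

\begin{theorem}\label{th:formula}
(a) Suppose $\tilde H$ is $H(n)$, $H_\infty(n)$, or $H_d(F)$ with $d>1$. Write a non-empty word as $x=ytzw$, where $t$ is a letter, $yt$ is the longest run at the start of $x$, and $tz$ is the longest run starting at this letter $t$. Then
\[
u_x=\begin{cases}p_{yt}\,u_{zw}&\text{if }|y|\ge|z|,\\ p_y\,u_{tzw}&\text{if }|y|<|z|.\end{cases}
\]

(b) For $\tilde H=H_1(F)$, we have $u_x=p_x$ for all $x$ if and only if $\tilde H$ is cosemisimple.
\end{theorem}

If $y$ is empty in (a), then so is $z$. The recursion therefore always shortens the word, and it computes every $u_x$ from $u_\emptyset=1$.

\section{Doing without the diamond lemma}\label{se:2}

Define $\gamma_r\in V_r\ot V_{r+1}$ and $\beta_r:V_{r+1}\ot V_r\to k$ by
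\[
\gamma_r=\sum_{i,j}(F_r)_{ij}\,\xi^r_i\ot\xi^{r+1}_j,\qquad \beta_r(\xi^{r+1}_i\ot\xi^r_j)=(F_r^{-1})_{ij}.
\]
The relations \eqref{eq:rel} say that $\gamma_r:k\to V_r\ot V_{r+1}$ and $\beta_r$ are comodule maps. Since their matrices are mutually inverse,
\begin{equation}\label{eq:zigzag}
(\id\ot\beta_r)(\gamma_r\ot\id)=\id_{V_r},\qquad(\beta_r\ot\id)(\id\ot\gamma_r)=\id_{V_{r+1}}.
\end{equation}
Inserting $\gamma$ at an ascent $i$ of $x$ gives a \emph{cup} $c_i:V_{x_i}\to V_x$. Applying $\beta$ at a descent $j$ gives a \emph{cap} $e_j:V_x\to V_{x_j}$. We obtain comodules
\[
B_x=\sum_i\im c_i,\qquad Z_x=\bigcap_j\ker e_j,\qquad Q_x=V_x/B_x,\qquad L_x=\im(Z_x\to Q_x).
\]
The $L_x$ will turn out to be the simple comodules.

Two symmetries will save repetition. We can reverse the order of all tensor factors. We can also pass to dual spaces and transpose all maps, which exchanges cups with caps and replaces $Z_x,Q_x$ by $Q_x^*,Z_x^*$. After relabelling $r$ as $-r$, either operation again yields spaces of dimension $n$ with maps satisfying \eqref{eq:zigzag}. Our arguments about the underlying vector spaces use nothing else, so they may be reversed and transposed.

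A functional $\varphi\in\tilde H^*$ acts on each comodule $(M,\rho)$ by $\varphi\cdot v=(\id\ot\varphi)\rho(v)$. This action preserves subcomodules and commutes with comodule maps. Call a family of linear maps $a_x\in\End_k(V_x)$ \emph{compatible} if
\begin{equation}\label{eq:compat}
a_xc_i=c_ia_{x_i},\qquad e_ja_x=a_{x_j}e_j
\end{equation}
for all ascents $i$ and descents $j$ of $x$. The index $x$ may range over all words, or over all words below a given length.

\begin{lemma}\label{le:functional}
Every compatible family $(a_x)_{x\in A_R}$ is the action of some $\varphi\in\tilde H^*$.
\end{lemma}

\begin{proof}
Let $T$ be the free algebra on the symbols $X^r_{ij}$. For $x=r_1\dots r_m$, let $X^x\in\End_k(V_x)\ot T$ be the matrix with entries $X^{r_1}_{i_1j_1}\cdots X^{r_m}_{i_mj_m}$. The entries of all the $X^x$ form a basis of $T$, so there is a functional $\varphi$ on $T$ with $(\id\ot\varphi)(X^x)=a_x$ for all $x$.

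The entries of the matrices $X^xc_i-c_iX^{x_i}$ and $e_jX^x-X^{x_j}e_j$ are the relations \eqref{eq:rel}, multiplied on both sides by arbitrary monomials. They span the kernel of $T\to\tilde H$, and $\varphi$ kills them by \eqref{eq:compat}.
\end{proof}

To build compatible families we need a cancellation property.

\begin{lemma}\label{le:cancel}
(a) If $w\in V_y$, $0\ne v\in V_s$ and $w\ot v\in B_{ys}$, then $w\in B_y$.

(b) If $w\in V_z$ and $w\ot\gamma_r\in B_{zr}\ot V_{r+1}$, then $w\in B_z$.
\end{lemma}

\begin{proof}
By \eqref{eq:zigzag}, $(\id\ot\lambda)\gamma_r\ne0$ for every non-zero $\lambda\in V_{r+1}^*$. So (b) follows from (a) by applying such a $\lambda$ to the last factor.

We prove (a) by induction on $|y|$. It is enough to show that $w\ot v\in B_y\ot V_s$. This space is all of $B_{ys}$ unless $y=zr$ with $s=r+1$. In that case there is $w'\in V_z$ with
\[
w\ot v-w'\ot\gamma_r\in B_y\ot V_s.
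\]
As $n\ge2$, some non-zero $\lambda\in V_s^*$ kills $v$. Applying it to the last factor gives $w'\ot(\id\ot\lambda)\gamma_r\in B_{zr}$, so $w'\in B_z$ by induction. Hence $w'\ot\gamma_r$ lies in $B_y\ot V_s$, and so does $w\ot v$.
\end{proof}

\begin{proposition}\label{pr:extend}
A compatible family $(a_y)_{|y|<m}$ extends to a compatible family on all words. It is therefore induced by a functional on $\tilde H$.
\end{proposition}

\begin{proof}
No condition in \eqref{eq:compat} links two words of equal length. By induction on $m$, it suffices to construct $a_x$ for a single word $x$ of length $m$. We write $a$ for any of the given maps.

\emph{Step 1: there is $b\in\End_k(V_x)$ with $bc_i=c_ia$ for all ascents $i$.} These equations prescribe $b$ on $B_x$, and we must check that they are consistent:
\[
\sum_{i\le l}c_iw_i=0\quad\Longrightarrow\quad\sum_{i\le l}c_iaw_i=0.
\]
We use induction on $l$, the empty sum being trivial. We may assume that $l$ is an ascent, so $x=zrsz'$ with $|z|=l-1$ and $s=r+1$. Then
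\[
c_lw_l=-\sum_{i<l}c_iw_i\in B_{zr}\ot V_s\ot V_{z'}.
\]
Lemma \ref{le:cancel}(b) gives $w_l\in B_z\ot V_{z'}$, that is, $w_l=\sum_{i\le l-2}c_iw'_i$. Disjoint cups commute: $c_lc_i=c_ic_{l-2}$ for $i\le l-2$. Together with the compatibility of $a$, this gives
\[
c_lw_l=\sum_{i\le l-2}c_i(c_{l-2}w'_i),\qquad c_law_l=\sum_{i\le l-2}c_ia(c_{l-2}w'_i).
\]
So neither sum changes if we replace $w_l$ by $0$, and $w_i$ by $w_i+c_{l-2}w'_i$ for $i\le l-2$. The induction hypothesis now applies.

\emph{Step 2: there is $b'\in\End_k(V_x)$ with $e_jb'=ae_j$ for all descents $j$.} This is the transpose of Step 1.

\emph{Step 3: combining $b$ and $b'$.} Consider $e_jc_i:V_{x_i}\to V_{x_j}$. If $i=j$ it is a scalar. If $|i-j|=1$, then $x_i=x_j$ and it is the identity, by \eqref{eq:zigzag}. If $|i-j|\ge2$, it is a cap followed by a cup, passing through a word of length $m-4$. In each case it commutes with $a$, so
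\[
e_jbc_i=e_jc_ia=ae_jc_i=e_jb'c_i.
\]
Thus $e_jb=e_jb'$ on $B_x$. Let $a_x$ equal $b$ on $B_x$, and $b'$ on a linear complement of $B_x$. Then $a_xc_i=bc_i=c_ia$ and $e_ja_x=e_jb'=ae_j$.
\end{proof}

\section{Freeness}\label{se:3}

We first derive the corollary from the theorem.

\begin{proof}[Proof of Corollary \ref{co:free}]
A simple class equals $u_y$, where $y$ is a shortest word such that the class occurs in $f_y$. Hence $f_x-u_x$ is an integer combination of the $u_y$ with $|y|<|x|$. The $u_x$ form a basis of $K(\tilde H)$, so the $f_x$ do too. Finally, $f_xf_y=f_{xy}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
We show that $L_x\cong Z_x/(Z_x\cap B_x)$ is simple and has class $u_x$.

\emph{$L_x$ is non-zero.} Let $x=r_1\dots r_m$. Choose non-zero vectors $v_i\in V_{r_i}$ from left to right, so that $\beta_{r_{j+1}}(v_j\ot v_{j+1})=0$ at every descent $j$. This is possible because $n\ge2$ and each choice is subject to at most one linear condition. Then $v_1\ot\dots\ot v_m$ lies in $Z_x$. It does not lie in $B_x$, by repeated use of Lemma \ref{le:cancel}(a) and $B_\emptyset=0$.

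\emph{$L_x$ is simple.} Let $v\in Z_x\setminus B_x$ and $v'\in Z_x$. Choose $\lambda\in V_x^*$ with $\lambda(B_x)=0$ and $\lambda(v)=1$. Put $a_x=\lambda(-)v'$, and $a_y=0$ for all other words with $|y|\le|x|$. This family is compatible, since both sides of each equation \eqref{eq:compat} vanish. Proposition \ref{pr:extend} gives $\varphi\in\tilde H^*$ with
\begin{equation}\label{eq:rankone}
\varphi\cdot v=v',\qquad\varphi\cdot V_y=0\quad\text{for }y\ne x,\ |y|\le|x|.
\end{equation}
So every $v\in Z_x\setminus B_x$ generates the comodule $Z_x$, and $L_x$ is simple. (Rank one operators are used in the same way in James's submodule theorem \cite{Ja}.)

\emph{$L_x$ occurs in no other $V_y$ with $|y|\le|x|$.} Take $v'=v$ in \eqref{eq:rankone}. Then $\varphi$ kills every subquotient of such a $V_y$, but does not kill $L_x$. In particular, the $L_x$ are pairwise non-isomorphic.

\emph{All other composition factors of $V_x$ come from shorter words.} Consider the filtration $Z_x\cap B_x\subseteq Z_x\subseteq V_x$, whose middle quotient is $L_x$. The comodule $B_x$ is a quotient of $\bigoplus_iV_{x_i}$, and $V_x/Z_x$ embeds in $\bigoplus_jV_{x_j}$. With the previous paragraph, this proves $u_x=[L_x]$.

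\emph{There are no other simple comodules.} A simple comodule embeds in $\tilde H$, which is the sum of the images of the comodule maps $V_x\to\tilde H$ given by the rows of the matrices $X^x$. It is therefore a composition factor of some $V_x$. If $x$ is as short as possible, it must be $L_x$.
\end{proof}

\section{Maximal freeness revisited}\label{se:4}

We turn to Theorem \ref{th:formula}. By definition, $Q_{yz}=Q_y\ot Q_z$ unless there is an ascent where $y$ and $z$ meet, and $Z_{yz}=Z_y\ot Z_z$ unless there is a descent there. We use these identifications freely. For $s=r+1$ there are exact sequences of comodules
\begin{gather}
0\to Q_y\to Q_{yr}\ot V_s\to Q_{yrs}\to0,\label{eq:Q}\\
0\to Z_{srz}\to V_s\ot Z_{rz}\to Z_z\to0.\label{eq:Z}
\end{gather}
The first map in \eqref{eq:Q} inserts $\gamma_r$. It is injective by Lemma \ref{le:cancel}(b), and its cokernel is $Q_{yrs}$ by definition. The last map in \eqref{eq:Z} applies $\beta_r$, and exactness follows from \eqref{eq:Q} by reversal and transposition.

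\begin{proof}[Proof of Theorem \ref{th:formula}(b)]
Here ascents and descents coincide. Comparing \eqref{eq:Q} and \eqref{eq:Z} with \eqref{eq:p} gives $[Q_x]=p_x=[Z_x]$, by induction on $|x|$.

Suppose $\tilde H$ is cosemisimple, and write $Z_x=(Z_x\cap B_x)\oplus N$ as comodules. Then $N\cong L_x$ is non-zero, and by \eqref{eq:rankone} any non-zero vector of $N$ generates $Z_x$. Hence $L_x\cong Z_x$ and $u_x=p_x$.

Conversely, suppose $u_x=p_x$ for all $x$. Then $L_x$, $Z_x$ and $Q_x$ have the same dimension, so $V_x=Z_x\oplus B_x$ with $Z_x$ simple. As $B_x$ is a quotient of $\bigoplus_iV_{x_i}$, induction shows that every $V_x$ is semisimple. So is $\tilde H$, which is a sum of images of the $V_x$.
\end{proof}

For part (a), assume $R\ne\mb Z/2$. An increasing run $y$ has no descents, so $L_y=Q_y$. A decreasing run has no ascents, so $L_y=Z_y$. In both cases \eqref{eq:p}, \eqref{eq:Q} and \eqref{eq:Z} give $u_y=p_y$. It remains to see what happens where two runs share a letter.

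\begin{lemma}\label{le:transfer}
Let $t$ be a letter, $yt$ an increasing run and $tz$ a decreasing run. The map
\[
\tau_{y,t,z}:Q_y\ot Z_{tz}\hookrightarrow Q_y\ot V_t\ot Z_z\twoheadrightarrow Q_{yt}\ot Z_z
\]
is surjective if $|y|\ge|z|$, and injective if $|y|\le|z|$.
\end{lemma}

\begin{proof}
If $z$ is empty the first arrow is bijective, and if $y$ is empty the second one is. Otherwise $y=y'r$ and $z=rz'$ with $t=r+1$. Write $M$ for the middle term. From \eqref{eq:Q} and \eqref{eq:Z} we get an injection $c$ and a surjection $e$,
\[
Q_{y'}\ot Z_z\xrightarrow{\ c\ }M\xrightarrow{\ e\ }Q_y\ot Z_{z'},
\]
and $\tau_{y,t,z}$ is the natural map $\ker e\to M/\im c$. Both this map and $ec$ are injective exactly when $\ker e\cap\im c=0$. Both are surjective exactly when $\ker e+\im c=M$. By \eqref{eq:zigzag} we have $ec=\tau_{y',r,z'}$, so induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:formula}(a)]
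We factor $Z_x\to Q_x$ as a surjection followed by an injection, so that the middle term is $L_x$. All the maps are induced by the identity of $V_x$, and hence are comodule maps. By transposition we may assume that $yt$ is increasing. Then $tz$ is decreasing, and the maximality of both runs gives
\[
Z_x=V_y\ot Z_{tzw}=V_y\ot Z_{tz}\ot Z_w,\qquad Z_{zw}=Z_z\ot Z_w,\qquad Q_x=Q_{yt}\ot Q_{zw}.
\]

If $|y|\ge|z|$, then $\tau_{y,t,z}$ is surjective and we have
\[
Z_x\twoheadrightarrow Q_y\ot Z_{tz}\ot Z_w\twoheadrightarrow Q_{yt}\ot Z_{zw}\twoheadrightarrow Q_{yt}\ot L_{zw}\hookrightarrow Q_x.
\]
Thus $L_x\cong L_{yt}\ot L_{zw}$.

If $|y|<|z|$, write $z=z's$ with $s$ a letter, so that $\tau_{y,t,z'}$ is injective. Since $tz$ has no ascents, $Q_{tzw}=V_{tz'}\ot Q_{sw}$ and $Q_x=Q_{yt}\ot V_{z'}\ot Q_{sw}$. Since $Z_{tzw}\subseteq Z_{tz'}\ot V_{sw}$, we have $L_{tzw}\subseteq Z_{tz'}\ot Q_{sw}$. This gives
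\[
Z_x\twoheadrightarrow Q_y\ot L_{tzw}\hookrightarrow Q_y\ot Z_{tz'}\ot Q_{sw}\hookrightarrow Q_{yt}\ot Z_{z'}\ot Q_{sw}\hookrightarrow Q_x.
\]
Thus $L_x\cong L_y\ot L_{tzw}$.
\end{proof}

\begin{remark}\label{re:conf}
A \emph{configuration} on $x$, in the sense of \cite{Ch}, is a non-crossing partial pairing of its letters in which paired letters differ by $\pm1$ and enclose no unpaired letter. Let $x_c$ be the word left unpaired by a configuration $c$. Then
\[
f_x=\sum_cp_{x_c}.
\]
Indeed, a letter $s$ appended to $x$ either stays unpaired or, if allowed, is paired with the last letter of $x_c$. These options are the terms of $p_{x_c}f_s$ in \eqref{eq:p}, so the identity follows by induction.

Proposition 4.6 of \cite{Ch} claims the same identity for the $u'_x$, which amounts to $u'_x=p_x$. But $u'_{010}=f_{010}-f_0$, while $p_{010}=f_{010}-2f_0$. Redefining $u'_x$ as $p_x$ repairs part (b) of \cite[Theorem 1.4]{Ch}, as we have seen, but not part (a). For $R\ne\mb Z/2$ the word $010$ has one cup and one cap, and their composite is the identity. So $V_{010}\cong L_{010}\oplus V_0$, and $u_{010}\ne p_{010}$.
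\end{remark}

We close with the multiplication tables. For cosemisimple $H_1(F)$, over any field, iterating \eqref{eq:p} gives the rule of B\u anic\u a and Bichon:
\[
u_xu_y=\sum_{x=ag,\ y=g^*b}u_{ab},
\]
where $g^*$ is $g$ read backwards with $0$ and $1$ exchanged.

For $R\ne\mb Z/2$, Theorem \ref{th:formula}(a) writes each $u_x$ as an explicit polynomial in the free generators $f_r$, with leading monomial $f_x$. To decompose a product $u_xu_y$, expand it, subtract the multiple of $u_z$ that removes a longest monomial $f_z$, and repeat. The resulting table depends only on $R$, and not on $n$, $F$ or $k$. It differs from B\u anic\u a's: here $u_{01}^2=u_{0101}$ is simple, whereas his rule gives $u_{0101}+u_{01}+1$.

\begin{thebibliography}{FGH}

\bibitem[Ba]{Ba} T. B\u anic\u a, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. 190 (1997), 143--172.

\bibitem[Be]{Be} G. M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978), 178--218.

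\bibitem[Bi1]{Bi1} J. Bichon, \emph{Cosovereign Hopf algebras}, J. Pure Appl. Algebra 157 (2001), 121--133.

\bibitem[Bi2]{Bi2} J. Bichon, \emph{Corepresentation theory of universal cosovereign Hopf algebras}, arXiv:math/0211059.

\bibitem[BR]{BR} J. Bichon and S. Riche, \emph{Hopf algebras having a dense big cell}, arXiv:1307.3567.

\bibitem[Ch]{Ch} A. Chirv\u asitu, \emph{Grothendieck rings of universal quantum groups}, arXiv:1006.3464. Statements and numbering are quoted from the arXiv text.

\bibitem[CE]{CE} K. Coulembier and P. Etingof, \emph{$N$-spherical functors and tensor categories}, arXiv:2312.03972.

\bibitem[DKS]{DKS} T. Dyckerhoff, M. Kapranov and V. Schechtman, \emph{$N$-spherical functors and categorification of Euler's continuants}, arXiv:2306.13350.

\bibitem[FGH]{FGH} J. Flake, J. Gruber and T. Heidersdorf, \emph{An abelian envelope without the quotient property}, arXiv:2609.17467.

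\bibitem[Ja]{Ja} G. D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[RV1]{RV1} T. Raedschelders and M. Van den Bergh, \emph{The Manin Hopf algebra of a Koszul Artin--Schelter regular algebra is quasi-hereditary}, arXiv:1509.03157.

\bibitem[RV2]{RV2} T. Raedschelders and M. Van den Bergh, \emph{The representation theory of non-commutative $\mathcal O(\mathrm{GL}_2)$}, arXiv:1509.03869.

\bibitem[Sc]{Sc} P. Schauenburg, \emph{Faithful flatness over Hopf subalgebras: counterexamples}, Lecture Notes in Pure and Appl. Math. 210, Dekker, 2000, 331--344.

\bibitem[Ta]{Ta} M. Takeuchi, \emph{Free Hopf algebras generated by coalgebras}, J. Math. Soc. Japan 23 (1971), 561--582.

\end{thebibliography}

\end{document}
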